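\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\perpp}{\perp\!\!\!\perp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\title{A short proof of Cordeiro's Banach--Stone type theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Many theorems of Banach--Stone type follow from a result of Cordeiro: a bijection between weakly regular families of compactly supported functions which preserves disjointness of supports, in both directions, induces a homeomorphism of the underlying spaces. We give a short direct proof, whose only tool is Cantor's intersection theorem. It uses no ideals, ultrafilters or Boolean algebras, and it applies equally to supports which are not the closures of their interiors.
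\end{abstract}

\maketitle

\subsubsection*{Keywords:} Banach--Stone; Disjoint supports; Compact neighbourhoods; Recovery theorem.

\section*{Introduction}

A theorem of Banach--Stone type says that some structure on a set of functions determines the space on which the functions are defined. Cordeiro \cite[Theorem 1.17]{Cordeiro} showed that, for compactly supported functions on a locally compact Hausdorff space, very little structure is needed. If the interiors of the supports form a basis, then it suffices to know which pairs of functions have disjoint supports. He used this to give a common treatment of theorems of Banach--Stone, Milgram, Kaplansky, Jarosz and others. The purpose of this note is to prove his theorem, in its full generality, by a simpler argument.

The proof in \cite{Cordeiro} rebuilds the space from the functions. Three further relations and two notions of cover are expressed in terms of disjointness of supports. These are used to define a lattice of ideals, which is identified with the lattice of open sets, and finally the maximal ideals are given a topology. Related results of Bice and Starling \cite{BiceStarling} and of Bice and Clark \cite{BiceClark} rebuild a space from ultrafilters for the relation of compact containment. Closest to this note is the work of Leung and Tang \cite{LeungTangRelations,LeungTangSurvey}, who describe disjointness preservers by isomorphisms between Boolean algebras of regular open sets. As we recall it, \cite{LeungTangSurvey} reproves Cordeiro's theorem by first constructing such an isomorphism, and then showing that the closures of the images of the neighbourhoods of a point have exactly one point in common. (We have not been able to check this outline against the full text.)

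We also locate points by intersecting compact sets, but we work with the given supports alone and construct nothing beforehand. Let $T$ be the bijection, from functions on $X$ to functions on $Y$. For $y\in Y$, let $\phi(y)$ be \emph{any} point which lies in $\supp(f)$ whenever $\supp(Tf)$ is a neighbourhood of $y$, and define $\psi\colon X\to Y$ in the same way from $T^{-1}$. Then
\[\phi(\psi(x))\in\supp(f)\ \Longrightarrow\ \psi(x)\in\supp(Tf)\ \Longrightarrow\ x\in\supp(f),\]
which forces $\phi(\psi(x))=x$. Together with its mirror image, this shows at once that $\phi$ is bijective, that it matches the supports, and that there was only one way to choose it.

The individual devices are not new. The observation that disjointness determines inclusion is \cite[Proposition 1.8(d)]{Cordeiro}, and we reprove it in two lines. Directed intersections of compact sets are standard in this subject; see for instance \cite[Proposition 3.2]{BiceStarling} and \cite[Section 5]{BiceClark}. Composing the point maps of $T$ and $T^{-1}$ is familiar from the theory of disjointness preserving operators, a recent instance being \cite{ShibataMiura}. Our contribution is to show that these three devices already make up a complete proof.

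Section \ref{sec:main} contains the definitions and the whole proof of the main theorem (Theorem \ref{thm:main}). Section \ref{sec:consequences} records two extensions which follow from the same argument.

\section{Disjoint supports and homeomorphisms}\label{sec:main}

Throughout, $X$ and $Y$ are locally compact Hausdorff spaces. A nonempty family of sets is \emph{directed} if the intersection of any two members contains a member. We use Cantor's intersection theorem in the following form: \emph{in a Hausdorff space, a directed family of nonempty compact sets has nonempty intersection.}

\subsection{Families of compact sets}

The values of the functions will play no role, so we begin with sets.

\begin{definition}\label{def:fine}
A family $(K_i)_{i\in I}$ of closed subsets of $X$ is \emph{fine} if, whenever $U\subseteq X$ is open and $x\in U$, there is $i\in I$ with $x\in\Int K_i$ and $K_i\subseteq U$. Empty and repeated members are allowed.
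\end{definition}

Taking for $U$ the complement of $K_j$, or of a point, we see that a fine family has the following properties.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $x\notin K_j$, then some $K_i$ is a neighbourhood of $x$ disjoint from $K_j$.
\item\label{F2} The intersection of those $K_i$ which are neighbourhoods of $x$ is $\{x\}$.
\end{enumerate}

\begin{proposition}\label{prop:sets}
Let $(K_i)_{i\in I}$ and $(L_i)_{i\in I}$ be fine families of compact subsets of $X$ and $Y$, respectively, such that
\begin{equation}\label{eq:disjoint}
K_i\cap K_j=\varnothing\iff L_i\cap L_j=\varnothing\qquad\text{for all }i,j\in I.
\end{equation}
Then there is a unique bijection $\phi\colon Y\to X$ with $\phi(L_i)=K_i$ for all $i\in I$, and it is a homeomorphism.
\end{proposition}

\begin{proof}
First, $L_i\subseteq L_j$ implies $K_i\subseteq K_j$. Indeed, if $K_i\not\subseteq K_j$, then by \ref{F1} some $K_k$ meets $K_i$ and misses $K_j$. Hence $L_k$ meets $L_i$ and misses $L_j$, so $L_i\not\subseteq L_j$.

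For $y\in Y$, put $N(y)=\{i\in I:y\in\Int L_i\}$. The family $(L_i)_{i\in N(y)}$ is directed by fineness, hence so is $(K_i)_{i\in N(y)}$. The members of the latter are nonempty, by \eqref{eq:disjoint} with $i=j$. By Cantor's theorem we may choose
\[\phi(y)\in\bigcap_{i\in N(y)}K_i.\]
If $y\notin L_j$, then by \ref{F1} there is $i\in N(y)$ such that $L_j$ misses $L_i$. So $K_j$ misses $K_i$, which contains $\phi(y)$. This proves the first implication below, and exchanging $X$ and $Y$ gives a map $\psi\colon X\to Y$ satisfying the second:
\begin{equation}\label{eq:implications}
\phi(y)\in K_j\ \Longrightarrow\ y\in L_j,\qquad\qquad \psi(x)\in L_j\ \Longrightarrow\ x\in K_j.
\end{equation}

Thus every $K_j$ which contains $\phi(\psi(x))$ also contains $x$, and \ref{F2} gives $\phi(\psi(x))=x$. Symmetrically, $\psi(\phi(y))=y$. So $\psi=\phi^{-1}$, and \eqref{eq:implications} now says that $\phi(L_j)=K_j$ for all $j$. By \ref{F2}, any bijection with this property satisfies
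\begin{equation}\label{eq:formula}
\{\phi(y)\}=\phi\Big(\bigcap_{i\in N(y)}L_i\Big)=\bigcap_{i\in N(y)}K_i,
\end{equation}
which proves uniqueness.

Finally, let $U$ be an open set containing $\phi(y)$. The compact sets $K_i\setminus U$, for $i\in N(y)$, form a directed family, whose intersection is empty by \eqref{eq:formula}. By Cantor's theorem one of them is empty, that is, $\phi(L_i)=K_i\subseteq U$ for some neighbourhood $L_i$ of $y$. Hence $\phi$ is continuous, and by symmetry so is $\psi$.
\end{proof}

\subsection{The main theorem}

We use the terminology of \cite{Cordeiro}.

\begin{definition}
Let $H$ be a Hausdorff space and $\theta\colon X\to H$ a continuous map. For a continuous map $f\colon X\to H$, write $[f\neq\theta]=\{x\in X:f(x)\neq\theta(x)\}$ and
\[\supp(f)=\overline{[f\neq\theta]},\qquad\sigma(f)=\Int\supp(f),\qquad Z(f)=X\setminus\supp(f).\]
The continuous maps with compact support form the set $C_c(X,\theta)$. A subset $\mathcal{A}\subseteq C_c(X,\theta)$ is \emph{weakly regular} if $\theta\in\mathcal{A}$ and the sets $\sigma(f)$, for $f\in\mathcal{A}$, form a basis of $X$.

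We write $f\perpp g$ when $\supp(f)\cap\supp(g)=\varnothing$. A bijection $T$ between two sets of functions of this kind is a \emph{$\perpp$-isomorphism} if $f\perpp g\iff Tf\perpp Tg$ for all $f$ and $g$ in its domain.
\end{definition}

\begin{theorem}[{Cordeiro \cite[Theorem 1.17]{Cordeiro}}]\label{thm:main}
Let $\theta_X\colon X\to H_X$ and $\theta_Y\colon Y\to H_Y$ be continuous maps into Hausdorff spaces, let $\mathcal{A}(X)\subseteq C_c(X,\theta_X)$ and $\mathcal{A}(Y)\subseteq C_c(Y,\theta_Y)$ be weakly regular, and let $T\colon\mathcal{A}(X)\to\mathcal{A}(Y)$ be a $\perpp$-isomorphism. Then exactly one homeomorphism $\phi\colon Y\to X$ satisfies
\[\phi(\supp(Tf))=\supp(f)\qquad\text{for all }f\in\mathcal{A}(X).\]
Replacing $\supp$ by $\sigma$, or by $Z$, gives an equivalent condition on the homeomorphism $\phi$.
\end{theorem}

\begin{proof}
As $H_X$ is Hausdorff, $[f\neq\theta_X]$ is open and so lies in $\sigma(f)$. Hence $\supp(f)=\overline{\sigma(f)}$. Given an open set $U\subseteq X$ and $x\in U$, choose a compact neighbourhood $C\subseteq U$ of $x$, and then $f\in\mathcal{A}(X)$ with $x\in\sigma(f)\subseteq C$. Then $\supp(f)\subseteq C\subseteq U$, so the supports of the members of $\mathcal{A}(X)$ form a fine family. The same holds in $Y$.

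Since $T$ is onto, Proposition \ref{prop:sets} applies with $I=\mathcal{A}(X)$, $K_f=\supp(f)$ and $L_f=\supp(Tf)$, and gives the existence and uniqueness of $\phi$. The last assertion holds because homeomorphisms preserve interiors, closures and complements.
\end{proof}

Compactness has to be assumed on both sides, as the following standard example shows.

\begin{example}\label{ex:beta}
Let $X=\mathbb{N}$ and $Y=\beta\mathbb{N}$. For $A\subseteq\mathbb{N}$, let $K_A=A$ and let $L_A$ be the closure of $A$ in $\beta\mathbb{N}$. These are exactly the clopen subsets of two zero-dimensional spaces, so both families are fine. They satisfy \eqref{eq:disjoint} because $L_A\cap L_B=L_{A\cap B}$, and every $L_A$ is compact. However, $X$ and $Y$ are not homeomorphic. Taking characteristic functions turns this into an example with continuous functions.
\end{example}

\section{Consequences}\label{sec:consequences}

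\subsection{Relations and discontinuous functions}

Proposition \ref{prop:sets} does not require the sets $K_i$ to be determined by their interiors, so continuity of the functions can be dropped. As in \cite{LeungTangRelations}, we may also replace the bijection by a relation. In the next statement $H_X$ and $H_Y$ are just sets, $\theta_X$ and $\theta_Y$ are arbitrary maps, and $\supp$ and $\perpp$ are defined by the same formulas as before.

\begin{corollary}
Let $\mathcal{A}(X)\subseteq (H_X)^X$ and $\mathcal{A}(Y)\subseteq (H_Y)^Y$ be sets of functions whose supports are compact and form fine families. Let $R\subseteq\mathcal{A}(X)\times\mathcal{A}(Y)$ project onto both factors, and suppose that
\[f\perpp f'\iff g\perpp g'\qquad\text{for all }(f,g),(f',g')\in R.\]
Then there is a unique homeomorphism $\phi\colon Y\to X$ with $\phi(\supp(g))=\supp(f)$ for all $(f,g)\in R$.
\end{corollary}

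\begin{proof}
Apply Proposition \ref{prop:sets} with $I=R$, $K_{(f,g)}=\supp(f)$ and $L_{(f,g)}=\supp(g)$.
\end{proof}

\subsection{Non-compact supports}

In Example \ref{ex:beta}, some non-compact sets correspond to compact ones. This is the only possible obstruction.

\begin{corollary}
Let $(K_i)_{i\in I}$ and $(L_i)_{i\in I}$ be fine families of closed subsets of $X$ and $Y$ which satisfy \eqref{eq:disjoint}. There is a homeomorphism $\phi\colon Y\to X$ with $\phi(L_i)=K_i$ for all $i$ if and only if $K_i$ and $L_i$ are compact for the same indices $i$. In that case $\phi$ is unique.
\end{corollary}

\begin{proof}
Necessity is clear. Conversely, let $J$ be the set of indices for which $K_i$ and $L_i$ are compact. By local compactness, $(K_i)_{i\in J}$ and $(L_i)_{i\in J}$ are still fine, so Proposition \ref{prop:sets} gives a unique homeomorphism $\phi$ with $\phi(L_i)=K_i$ for all $i\in J$. For any $j\in I$, fineness of these subfamilies and \eqref{eq:disjoint} yield
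\[\phi(Y\setminus L_j)=\bigcup_{\substack{i\in J\\L_i\cap L_j=\varnothing}}\phi(L_i)=\bigcup_{\substack{i\in J\\K_i\cap K_j=\varnothing}}K_i=X\setminus K_j.\qedhere\]
\end{proof}

\end{document}
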